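\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\vt}{\vartheta}
\newcommand{\Wa}{\widehat W}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\allowdisplaybreaks

\begin{document}

\title[Exceptional curves and Heun's equation]{Middle Convolution, Exceptional Curves\\ and the Monodromy of Heun's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the infinitely many exceptional curves of the first kind in the compactified space of initial conditions of the sixth Painlev\'e equation carries a family of Heun's equations. For all values of the parameters we determine how the affine Weyl group acts on these curves and in how many points two of them meet. Conversely, every transformation of Heun's equation which preserves the traces of monodromy is obtained from middle convolution and elementary transformations, and on a fixed period lattice one Hill discriminant determines the exponents up to the Weyl group of type $D_4$.
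\end{abstract}

\maketitle

\section{Introduction}

A Fuchsian equation of order two with singular points $0,1,t,\infty$ can be normalized to Heun's equation
\begin{gather}\label{eq:Heun}
\frac{d^2y}{dz^2}+\left(\frac{\gamma}{z}+\frac{\delta}{z-1}+\frac{\epsilon}{z-t}\right)\frac{dy}{dz}+\frac{\alpha\beta z-q}{z(z-1)(z-t)}\,y=0,\qquad \gamma+\delta+\epsilon=\alpha+\beta+1
\end{gather}
(see \cite{Ron}). We collect the differences of exponents in the vector $a=(1-\gamma,1-\delta,1-\epsilon,\alpha-\beta)$. When the accessory parameter $q$ varies, the monodromy describes a transcendental curve in a cubic surface. We ask when two such curves coincide, and how often they meet when they do not.

The sixth Painlev\'e equation governs the isomonodromic deformation of equations with one more, apparent, singular point. Its space of initial conditions \cite{Oka1} has a symmetry under the affine Weyl group of type $D_4^{(1)}$ \cite{Oka2}, and one of the generators is given by the middle convolution \cite{Katz,DR,Fil}. Takemura \cite{TakM} found Heun's equation on eight lines of this space (see also \cite{DK}). He proved that each of two middle convolutions preserves four of the lines and restricts on them to the integral transformation of Kazakov and Slavyanov \cite{KS}. The images of the other four lines were not determined there.

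The integral transformation preserves the traces of monodromy \cite{TakI}. Together with the changes of sign of the components of $a$, it generates a Weyl group $W$ of type $D_4$. This symmetry was found in spectral form by Ruijsenaars \cite{Rui}, and it was recently derived from the sixth Painlev\'e equation in \cite{HIZ}. On the intersection of two different families, Chen, Kuo and Lin \cite{CKL} treated half-integer $a$. They showed that raising a positive component of $a$ by two produces a family with no monodromy in common with the original one, and they gave an example of common monodromy when it is raised by three. For projective structures on distinct closed Riemann surfaces, discreteness of the intersection is a theorem of Baba \cite{Baba}.

In this paper we extend Takemura's theorems to all elements of the affine Weyl group and to infinitely many lines, and we prove a converse. No genericity is assumed in the following results.

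First, we attach a line $L_v$ carrying Heun's equation to each $v\in\Z^4$ with odd sum. The closures of these lines are exactly the exceptional curves of the first kind. An element $w$ of the affine Weyl group maps $L_v$ to $L_{wv}$, and the induced transformation of Heun's equation never needs more than one integration (Theorem~\ref{thm:lines} and Proposition~\ref{prop:exc}).

Secondly, two distinct lines meet in exactly
\begin{gather*}
\left\lfloor\frac{d^2-1}{4}\right\rfloor-\iota
\end{gather*}
points, counted with multiplicity (Theorem~\ref{thm:count}). Here $d$ is a Euclidean distance between their labels, and the correction $\iota$ is read off from the conserved densities of the KdV equation. For non-resonant $a$, this is the number of pairs of Heun's equations with exponents $a$ and $a+n$ which have the same monodromy, and $d=|n|$ (Corollary~\ref{cor:count}).

Thirdly, there are no other transformations (Theorem~\ref{thm:converse}). If two families of Heun's equations have two traces in common for a non-discrete set of accessory parameters, then they have the same modulus, and their exponents are related by $W$. If the modulus is given, the equality of a single trace, as a function of the accessory parameter, is enough. This classifies the isospectral Darboux--Treibich--Verdier potentials on a given lattice, for arbitrary complex coupling constants.

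Labelling exceptional classes by a lattice is a familiar idea in Sakai's theory \cite{Sak} and in the theory of $\tau$-functions \cite{Mas}, and the quadratic term above is an analogue of the height formula for Mordell--Weil lattices \cite{Shi}. To our knowledge, the count for Heun's equation, with its corrections for special parameters, and the converse theorem are new.

The plan is the following. Section~\ref{sec:mono} treats the monodromy for large accessory parameter. In Section~\ref{sec:lines} we construct the lines and describe the action of the group, and in Section~\ref{sec:int} we count their intersections. Section~\ref{sec:conv} contains the converse theorem. A calculation with elliptic functions is postponed to the appendix.

\section{Monodromy of Heun's equation for large accessory parameter}\label{sec:mono}

Set $I=\{0,1,t,\infty\}$. The components of a vector in $\C^I$ are written in this order, and $\ee_i$ $(i\in I)$ is the standard basis. Let $\wp$ be the Weierstrass function with periods $2\omega_1=1$ and $2\omega_3=\tau$, $\operatorname{Im}\tau>0$. Put $\omega_2=-\omega_1-\omega_3$ and $e_j=\wp(\omega_j)$, and choose $\tau$ so that $t=(e_3-e_1)/(e_2-e_1)$. The substitution
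\begin{gather*}
z=\frac{\wp(x)-e_1}{e_2-e_1},\qquad y=f\prod_{i=0,1,t}(z-i)^{a_i/2-1/4}
\end{gather*}
brings equation~\eqref{eq:Heun} to its elliptic form (see \cite{TakI})
\begin{gather}\label{eq:ell}
-\frac{d^2f}{dx^2}+V_a(x)f=Ef,\qquad V_a(x)=\sum_{i\in I}\Big(a_i^2-\frac14\Big)\wp(x+\varpi_i),
\end{gather}
where $(\varpi_0,\varpi_1,\varpi_t,\varpi_\infty)=(\omega_1,\omega_2,\omega_3,0)$ and $E+4(e_2-e_1)q$ is independent of $q$. We use $E$ as the accessory parameter and denote either form of the equation by $H(a;E)$.

Let $\ell_1$ and $\ell_3$ be the segments from $\omega_3/2$ to $\omega_3/2+2\omega_1$ and from $\omega_1/2$ to $\omega_1/2+2\omega_3$. The Hill discriminant $\Delta_j(a;E)$ is the trace of the monodromy of equation~\eqref{eq:ell} along $\ell_j$. Choose standard loops around $z=0,1,t$, with monodromy matrices $M_0,M_1,M_t$, so that the images of $\ell_1$ and $\ell_3$ correspond to $M_1M_t$ and $M_0M_1$ up to orientation. For an equation with exponents $0,a_i$ at $z=i$, put $\hat M_i=e^{-\pi\sqrt{-1}a_i}M_i$ and
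\begin{gather}\label{eq:T}
T=(T_1,T_2,T_3)=\big(\operatorname{tr}\hat M_1\hat M_t,\ \operatorname{tr}\hat M_0\hat M_t,\ \operatorname{tr}\hat M_0\hat M_1\big).
\end{gather}
For Heun's equation we have $T_j(a;E)=-\Delta_j(a;E)$, $j=1,3$. The traces satisfy Fricke's relation
\begin{gather}\label{eq:cubic}
T_1T_2T_3+T_1^2+T_2^2+T_3^2-A_1T_1-A_2T_2-A_3T_3+A_4=0,
\end{gather}
whose coefficients depend only on the exponents (see \cite{IIS1}).

Let $W$ be the group generated by the changes of sign of the $a_i$ and by the reflection
\begin{gather*}
\bar r_*(a)=a-\tfrac12(a_0+a_1+a_t+a_\infty)(1,1,1,1).
\end{gather*}
It acts on $(m_1,m_2,m_3,m_4)=(a_\infty+a_0,\,a_\infty-a_0,\,a_1+a_t,\,a_1-a_t)$ by all permutations and all even changes of sign. Put
\begin{gather*}
u_1=a_\infty^2+a_0^2-a_1^2-a_t^2,\qquad u_2=a_\infty^2-a_0^2+a_1^2-a_t^2,\qquad u_3=a_\infty^2-a_0^2-a_1^2+a_t^2,\\
P=\sum_{i\in I}a_i^2-1,\qquad J=u_1u_2u_3-\tfrac13(P+1)(u_1^2+u_2^2+u_3^2).
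\end{gather*}
The first three elementary symmetric functions of the $m_k^2$ are
\begin{gather*}
2(P+1),\qquad (P+1)^2+\tfrac12(u_2^2+u_3^2)-u_1^2,\qquad \tfrac12(P+1)(u_2^2+u_3^2)-u_1u_2u_3,
\end{gather*}
and $m_1m_2m_3m_4=(u_2^2-u_3^2)/4$. Hence $P$, $J$ and the differences $u_j^2-u_k^2$ form a complete system of invariants of $W$. Throughout the paper a tilde marks the quantities which belong to a second equation.

We recall the classical asymptotics of Hill discriminants (see \cite[Chapter~1]{Mar}). Let $V$ be holomorphic near $\ell_j$ with period $2\omega_j$, and write $E=k^2$. Define $S_1=V$ and $S_{n+1}=-dS_n/dx-\sum_{m=1}^{n-1}S_mS_{n-m}$, and form the formal series
\begin{gather}
\rho_j(k)=2\omega_jk+\sum_{m\ge1}(-1)^m(2k)^{1-2m}\int_{\ell_j}S_{2m-1}\,dx\nonumber\\
\phantom{\rho_j(k)}=\int_{\ell_j}\left(k-\frac{V}{2k}-\frac{V^2}{8k^3}-\frac{V_x^2+2V^3}{32k^5}-\cdots\right)dx.\label{eq:rho}
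\end{gather}
If $\rho_j^{[N]}$ is the sum of the terms of degree greater than $-N$, then
\begin{gather}\label{eq:asy}
\Delta_j=2\cos\rho_j^{[N]}(k)+O\big(|k|^{-N}e^{|\operatorname{Im}2\omega_jk|}\big)\qquad(k\to\infty),
\end{gather}
uniformly in $\arg k$ and locally uniformly in holomorphic parameters of $V$. In a direction where $\omega_jk$ is not real, one exponential dominates. There $\rho_j$ is the asymptotic expansion of $\pm\sqrt{-1}\log\Delta_j$ modulo $2\pi$, so it is determined by $\Delta_j$.

Write $\int_{\ell_j}\wp(x)\,dx=-2\eta_j$. By Legendre's relation there are unique series $\sA=k+O(k^{-1})$ and $\sB=O(k^{-1})$, odd in $k$, such that
\begin{gather}\label{eq:AB}
\rho_j=2\omega_j\sA-2\eta_j\sB\qquad(j=1,3).
\end{gather}
For $V=V_a$ we eliminate $k$ and define polynomials $b_m(a)$ by
\begin{gather}\label{eq:b}
\sA\sB=\sum_{m\ge1}b_m(a)\,\sA^{2-2m}.
\end{gather}
The next lemma is proved in the appendix.

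\begin{lemma}\label{lem:kdv}
Fix $\tau$.

$(i)$ If the potentials $V_a$ and $V_{\tilde a}-c$ have the same series $\rho_1$ and $\rho_3$, then $c=0$ and $\tilde a\in Wa$.

$(ii)$ We have $b_1=-P/2$ and $b_2=-\frac18\sum_je_ju_j^2$. If $P=\tilde P$ and $u_j^2-\tilde u_j^2$ does not depend on $j$, then $b_3-\tilde b_3=\frac{3}{80}g_2(J-\tilde J)$.
\end{lemma}

We now let the modulus vary too, and consider the analytic set
\begin{gather}\label{eq:Z}
Z=\big\{(E,\tilde E)\in\C^2 : \Delta_j(a;E\,|\,\tau)=\Delta_j(\tilde a;\tilde E\,|\,\tilde\tau)\ \text{for}\ j=1,3\big\}.
\end{gather}

\begin{proposition}\label{prop:curve}
If $Z$ contains an irreducible analytic curve $\Gamma$, closed in $\C^2$, then $\tilde\tau=\tau$, $\tilde a\in Wa$, and $\Gamma$ is the diagonal $\tilde E=E$.
\end{proposition}

\begin{proof}
Since $\tau$ is not real, equation~\eqref{eq:asy} shows that $\log(2+|\Delta_1|+|\Delta_3|)$ lies between two positive multiples of $1+|E|^{1/2}$. Hence $(1+|\tilde E|)/(1+|E|)$ and its inverse are bounded on $Z$. So $\Gamma$ is a finite branched covering of the $E$-plane, and the symmetric functions of the values of $\tilde E$ are polynomials. Thus $\Gamma$ is algebraic.

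On a branch of $\Gamma$ at infinity, $\tilde k$ is a Puiseux series in $k$ with leading term $hk$, $h\ne0$. Along a generic ray, equation~\eqref{eq:asy} gives
\begin{gather*}
2\omega_jk=\pm2\tilde\omega_j\tilde k+2\pi n_j+O(k^{-1})\qquad(j=1,3),
\end{gather*}
with constant signs and integers $n_j$. The leading terms give $\tilde\tau=\pm\tau$, so $\tilde\tau=\tau$ and the two signs agree. We choose the sign of $\tilde k$ so that both are $+$. Then $k-\tilde k\to2\pi n_1$ and $n_3=\tau n_1$, whence $n_1=n_3=0$. Therefore $\tilde E-E$ is bounded on every branch at infinity, and it equals a constant $c$ on $\Gamma$. The potentials $V_a$ and $V_{\tilde a}-c$ then have the same two discriminants, and Lemma~\ref{lem:kdv}$(i)$ applies.
\end{proof}

\section{Lines in the space of initial conditions and the affine Weyl group}\label{sec:lines}

We use the parameters of \cite{TakM}. Put $\Phi(z)=z(z-1)(z-t)$ and
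\begin{gather*}
\vt=(\theta_0,\theta_1,\theta_t,1-\theta_\infty),\qquad \kappa_1=\tfrac12\Big(1-\sum_{i\in I}\vt_i\Big),\qquad \kappa_2=\kappa_1-\theta_\infty.
\end{gather*}
The linear equation associated with the sixth Painlev\'e equation can be written as
\begin{gather}
\frac{d^2y}{dz^2}+\Bigg(\sum_{j=0,1,t}\frac{1-\theta_j}{z-j}-\frac1{z-\lambda}\Bigg)\frac{dy}{dz}+\frac{N(z)}{\Phi(z)}\,y=0,\label{eq:lin}\\
N(z)=\kappa_1(\kappa_2+1)(z-\lambda)+\frac{\Phi(\lambda)\mu}{z-\lambda}-\Phi(\lambda)\mu\Bigg(\mu-\sum_{j=0,1,t}\frac{\theta_j}{\lambda-j}\Bigg).\nonumber
\end{gather}
Its singularity $z=\lambda$ is apparent.

We recall Okamoto's surface \cite{Oka1,Sak}. Glue the $(\lambda,\mu)$-plane to the plane with coordinates $1/\lambda$ and $-\lambda(\lambda\mu+\kappa_1)$, and add the section $\mu=\infty$. This gives a ruled surface in which the section has self-intersection $2$. Blow up the four points of the section over $\lambda=i\in I$. The exceptional curves have the coordinates
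\begin{gather*}
\xi_i=(\lambda-i)\mu\quad(i=0,1,t),\qquad \xi_\infty=-\lambda\mu-\kappa_1.
\end{gather*}
Then blow up the point $\xi_i=\vt_i$ on each of them, and call the result $X(\vt)$. Let $D_*$ and $D_i$ be the strict transforms of the section and of the first exceptional curves. The divisor $D=2D_*+\sum_iD_i$ is anticanonical, and $\EE(\vt)=X(\vt)\setminus D$ is the space of initial conditions. The eight lines of \cite{TakM} are the parts in $\EE(\vt)$ of the strict transforms of the fibres $\lambda=i$, denoted by $L_i$, and of the second exceptional curves, denoted by $L_i^*$. The coefficients of equation~\eqref{eq:lin} extend holomorphically to $\EE(\vt)$, so equation~\eqref{eq:T} defines a holomorphic map $T$ on $\EE(\vt)$.

A neighbourhood of $D_i\setminus D_*$ has coordinates $(\sigma,\zeta)$ given by
\begin{gather}\label{eq:chart}
\xi_i=\vt_i-\zeta,\qquad \sigma\zeta\xi_i=\begin{cases}\lambda-i&(i\ne\infty),\\ 1/\lambda&(i=\infty).\end{cases}
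\end{gather}
Here $D_i=\{\sigma=0\}$, the closure of $L_i^*$ is $\{\zeta=0\}$, and $1/\sigma$ is an affine coordinate on $L_i^*$.

\begin{lemma}\label{lem:chart}
In the coordinates \eqref{eq:chart} we have $N=h_i/\sigma+N_0$, where $h_i$ is a non-zero constant and $N_0$ is holomorphic in $(\sigma,\zeta)$ for $z\ne\lambda$. On $\sigma\zeta=0$, equation~\eqref{eq:lin} with $N_0$ in place of $N$ is a Fuchsian equation with singular points in $I$, and it does not depend on $\sigma$. Its difference of exponents at $j\neq i$ is $\vt_j$, and the square of the difference at $i$ is $(\vt_i-1)^2+4\zeta$.
\end{lemma}

\begin{proof}
Let $i\ne\infty$ and $\Phi_i(\lambda)=\Phi(\lambda)/(\lambda-i)$. Then $\mu=1/(\sigma\zeta)$, and
\begin{gather*}
N=\frac{\Phi_i(\lambda)}{\sigma}+\kappa_1(\kappa_2+1)(z-\lambda)+\frac{\Phi_i(\lambda)\xi_i}{z-\lambda}+\xi_i\sum_{j\ne i,\infty}\frac{\theta_j\Phi_i(\lambda)}{\lambda-j}.
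\end{gather*}
We take $h_i=\Phi_i(i)$ and use $(\lambda-i)/\sigma=\zeta\xi_i$. For $\lambda=i$ the indicial equation at $z=i$ is $s^2-(\theta_i+1)s+\xi_i=0$, and the exponents at $\infty$ are $\kappa_1$ and $\kappa_2+1$.

Let $i=\infty$. The part of $N$ of order $\lambda$ is $-\lambda(\lambda\mu+\kappa_1)(\lambda\mu+\kappa_2+1)=\lambda\xi_\infty\zeta=1/\sigma$. The remainder is holomorphic in $(1/\lambda,\zeta)$. For $1/\lambda=0$ it is linear in $z$, with leading coefficient $\kappa_1(\kappa_2+2)+\xi_\infty$, and the sum of the exponents at $\infty$ is $\kappa_1+\kappa_2+2$.

In both cases the discriminant of the indicial equation at $i$ is $(\vt_i+1)^2-4\xi_i=(\vt_i-1)^2+4\zeta$.
\end{proof}

For $\zeta=0$ we recover the fact, shown in \cite{TakM}, that equation~\eqref{eq:lin} on $L_i^*$ is $H(\vt-\ee_i;E)$, after division of $y$ by $z-i$ if $i\neq\infty$. The parameter $E$ is an affine coordinate on $L_i^*$.

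Put $\alpha_i(\vt)=\vt_i$ for $i\in I$ and $\alpha_*(\vt)=\kappa_1$, so that $2\alpha_*+\sum_i\alpha_i=1$. Let $r_j$ $(j\in I\cup\{*\})$ be the orthogonal reflection in the hyperplane $\alpha_j=0$. These reflections generate the affine Weyl group $\Wa$ of type $D_4^{(1)}$. Its reflection hyperplanes are $\vt_i\in\Z$ and $\vt_0\pm\vt_1\pm\vt_t\pm\vt_\infty\in2\Z+1$. The linear part of $w\in\Wa$ is an element $\bar w$ of $W$. The B\"acklund transformations are
\begin{gather*}
r_i:(\lambda,\mu)\mapsto\Big(\lambda,\mu-\frac{\theta_i}{\lambda-i}\Big)\ \ (i\ne\infty),\qquad r_\infty:(\lambda,\mu)\mapsto(\lambda,\mu),\qquad r_*:(\lambda,\mu)\mapsto\Big(\lambda+\frac{\kappa_1}{\mu},\mu\Big).
\end{gather*}
In the notation of \cite{TakM}, $(r_0,r_1,r_t,r_\infty,r_*)=(s_4,s_3,s_0,s_1,s_2)$. We use the following known results.

\begin{proposition}[\cite{NTY,Sak,IIS1,IIS2}]\label{prop:known}
$(i)$ For every $\vt$, the B\"acklund transformations extend to isomorphisms $w:X(\vt)\to X(w\vt)$, $w\in\Wa$, which map $\EE(\vt)$ onto $\EE(w\vt)$ and are compatible with the product in $\Wa$.

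$(ii)$ $T\circ w=T$ for all $w\in\Wa$.

$(iii)$ The map $T$ sends $\EE(\vt)$ onto the cubic surface \eqref{eq:cubic} and is biholomorphic over its smooth part. The surface is smooth if $\vt$ lies on no reflection hyperplane.
\end{proposition}

In the coordinates \eqref{eq:chart}, $r_*$ is the identity. For $j\in I\setminus\{i\}$, the map $r_j$ multiplies $\sigma$ and $\zeta$ by functions equal to $1$ on $\sigma=0$, while $r_i$ sends $\zeta$ to $\zeta-\vt_i$. Hence each component of $D$ is mapped to the component of the same name, and $r_j$ maps $L_i^*$ to $L_i^*$ for every $j\ne i$. If $\vt_i\ne0$, then $r_i$ exchanges $L_i$ and $L_i^*$. If $\alpha_j(\vt)=0$, then $r_j$ is the identity map.

Set
\begin{gather*}
\VV=\Big\{v\in\Z^I:\ \sum_iv_i\ \text{is odd}\Big\}=\{v:\ \alpha_j(v)\in\Z\ \text{for all}\ j\}.
\end{gather*}
The fundamental alcove of $\Wa$ is the simplex with vertices $0$ and $\ee_i$ $(i\in I)$. So $\VV$ is the disjoint union of the four orbits $\Wa\ee_i$. The stabilizer of $\ee_i$ is generated by the $r_j$ with $j\ne i$, and the linear part maps it isomorphically onto $W$ (see \cite{Hum}). Two points $v,\tilde v\in\VV$ lie in one orbit exactly when all components of $v-\tilde v$ have the same parity. In that case $|v-\tilde v|^2\equiv0$, and otherwise $|v-\tilde v|^2\equiv2\pmod 4$.

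For $j\ne i$, the map $r_j:L_i^*(\vt)\to L_i^*(r_j\vt)$ preserves $T$. Its graph is therefore a curve in the set \eqref{eq:Z}, with $a=\vt-\ee_i$ and $\tilde a=\bar r_ja$. By Proposition~\ref{prop:curve}, $r_j$ preserves the coordinate $E$. Since $\vt$ is arbitrary, we recover the symmetry known from \cite{TakI},
\begin{gather}\label{eq:inv}
T(\bar wa;E)=T(a;E)\qquad(\bar w\in W).
\end{gather}
Given $v\in\VV$, choose $w\in\Wa$ with $wv=\ee_i$ and define
\begin{gather*}
L_v(\vt)=w^{-1}\big(L_i^*(w\vt)\big).
\end{gather*}
We pull back the coordinate $E$ to this line. By what we have just seen, neither the line nor its coordinate depends on the choice of $w$. Moreover $w\vt-\ee_i=\bar w(\vt-v)$, and the parities of $v_k+v_l$ are invariant under $\Wa$. So equation~\eqref{eq:inv} shows that at the point $E$ of $L_v(\vt)$ we have
\begin{gather}\label{eq:Tline}
T=\big((-1)^{v_1+v_t}T_1(a;E),\ (-1)^{v_0+v_t}T_2(a;E),\ (-1)^{v_0+v_1}T_3(a;E)\big),\qquad a=\vt-v.
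\end{gather}
The signs only reflect the normalization in equation~\eqref{eq:T}. Thus equation~\eqref{eq:lin} and $H(a;E)$ have the same traces $\operatorname{tr}M_kM_l$. They also have the same eigenvalues of local monodromy, so their monodromy representations are isomorphic when they are irreducible.

It remains to interpret the action of $W$. Let $G\subset W$ be generated by the changes of sign and the three double transpositions of the $a_i$. It changes $V_a$ only by a half-period translation. Hence it acts on equation~\eqref{eq:Heun} by gauge and M\"obius transformations, which we call elementary. The group $G$ has order $64$ and is the stabilizer of the partition $\{m_1,m_2\},\{m_3,m_4\}$ of the indices. As $W$ is doubly transitive on the three partitions of this kind, $W=G\cup G\bar r_*G$. By \cite[Section~5]{TakM}, the restriction of $r_*$ to $L_0^*$ is the transformation of Kazakov and Slavyanov,
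\begin{gather}\label{eq:Euler}
y(z)\longmapsto\int y(s)\,(z-s)^{-1-(a_0+a_1+a_t+a_\infty)/2}\,ds,
\end{gather}
taken along Pochhammer contours (see \cite[Section~6]{TakM} for integer exponents). Since $r_*$ preserves $E$, it sends solutions of $H(a;E)$ to solutions of $H(\bar r_*a;E)$. We have proved the following theorem.

\begin{theorem}\label{thm:lines}
Let $\vt\in\C^I$, $v\in\VV$, $w\in\Wa$ and $a=\vt-v$.

$(i)$ The line $L_v(\vt)$ carries the monodromy of the family $H(a;E)$, $E\in\C$, in the sense of equation~\eqref{eq:Tline}. We have $L_{\ee_i}=L_i^*$, and $L_{-\ee_i}=L_i$ if $\vt_i\ne0$.

$(ii)$ The transformation $w$ maps $L_v(\vt)$ onto $L_{wv}(w\vt)$ and preserves $E$. The induced correspondence $H(a;E)\mapsto H(\bar wa;E)$ is elementary if $\bar w\in G$. Otherwise it is a single integral transformation \eqref{eq:Euler}, preceded and followed by elementary ones.
\end{theorem}

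The two middle convolutions of \cite{TakM} are the reflections in $\kappa_1=0$ and in $\kappa_2=0$. The first fixes $\ee_0,\ee_1,\ee_t,\ee_\infty$, and the second fixes $-\ee_0,-\ee_1,-\ee_t,\ee_\infty$. These are the eight cases treated there; for $L_i$ one needs $\vt_i\neq0$ on both sides, since otherwise the accessory parameter is constant along $L_i$. Each of the two reflections in fact fixes a three-dimensional lattice of labels. The images of the remaining lines are again lines of our family. For example, $r_*$ sends $L_{-\ee_i}$ to the line with label $(1,1,1,1)-\ee_i$.

\section{Intersections of the lines and Heun's equations with common monodromy}\label{sec:int}

Let $\overline L_v$ be the closure of $L_v(\vt)$ in $X(\vt)$. It is a smooth rational curve with self-intersection $-1$. If $v\in\Wa\ee_i$, then it meets $D$ transversally at one point of $D_i\setminus D_*$. Let $\Wa_\vt$ be the stabilizer of $\vt$ in $\Wa$, which is a finite group, and put
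\begin{gather}\label{eq:d}
d=d(v,\tilde v;\vt)=\min\{|v-u\tilde v|:\ u\in\Wa_\vt\}.
\end{gather}
If $\vt$ lies on no reflection hyperplane, then $d=|v-\tilde v|$.

The Picard group of $X(\vt)$ has a basis formed by the class $F$ of a fibre of $\lambda$, the classes $D_*$ and $D_i$, and the classes $C_i$ of $\overline L_{\ee_i}$. The non-zero intersection numbers are
\begin{gather*}
F\cdot D_*=D_*\cdot D_i=D_i\cdot C_i=1,\qquad D_*^2=D_i^2=-2,\qquad C_i^2=-1.
\end{gather*}
We use this basis to identify the Picard groups for all $\vt$. The classes
\begin{gather*}
R_i=F-D_i-2C_i,\qquad R_*=D_*+\sum_{i\in I}(D_i+C_i)-2F
\end{gather*}
are orthogonal to the components of $D$. Their intersection matrix is minus the Cartan matrix of type $D_4^{(1)}$, and $2R_*+\sum_iR_i=D$. If $\alpha_j(\vt)=0$, then $R_j$ is the class of an irreducible curve, namely the closure of $L_j$ for $j\in I$ and of $\{\mu=0\}$ for $j=*$.

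The isomorphism $r_j$ fixes the components of $D$ and the classes $C_i$ with $i\ne j$. If $j\ne*$, it also fixes $F$. These classes span the orthogonal complement of $R_j$ over $\mathbb Q$. If $\alpha_j(\vt)\ne0$, then $r_j$ moves $C_j$ (for $j\in I$) or $F$ (for $j=*$). In that case it therefore acts as the reflection
\begin{gather}\label{eq:refl}
C\longmapsto C+(C\cdot R_j)R_j.
\end{gather}
If $\alpha_j(\vt)=0$, it acts trivially.

\begin{lemma}\label{lem:total}
For all $\vt$ and $v,\tilde v\in\VV$, we have $\overline L_v\cdot\overline L_{\tilde v}=\lfloor(d^2-1)/4\rfloor$.
\end{lemma}

\begin{proof}
The reflections \eqref{eq:refl} define a linear action of $\Wa$. The stabilizer of $\ee_i$ fixes $C_i$, so we may put $C_v=wC_i$ for $v=w\ee_i$. The identities $C_v\cdot R_j=\alpha_j(v)$ hold for $v=\ee_i$ and are preserved by the generators, so they hold on $\VV$. Consequently
\begin{gather*}
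C_{r_jv}\cdot C_{\tilde v}=C_v\cdot C_{\tilde v}+\alpha_j(v)\alpha_j(\tilde v),\qquad |r_jv-\tilde v|^2=|v-\tilde v|^2+4\alpha_j(v)\alpha_j(\tilde v).
\end{gather*}
The second formula holds because the gradient of $\alpha_j$ has length one. Hence $C_v\cdot C_{\tilde v}-|v-\tilde v|^2/4$ depends only on the orbits of $v$ and $\tilde v$. Evaluating at the points $\ee_i$, we find $-1$ for equal orbits and $-1/2$ for different ones. Thus
\begin{gather}\label{eq:CC}
C_v\cdot C_{\tilde v}=\big\lfloor(|v-\tilde v|^2-1)/4\big\rfloor.
\end{gather}

Next we find the class of $\overline L_v$. Take $w$ with $wv=\ee_i$ and write it as a product of generators. Omit each factor which fixes the parameter it is applied to, and call the remaining product $w_1$. Then $w_1\vt=w\vt$, and the isomorphism $w$ acts on the Picard group as $w_1$. So $\overline L_v$ has the class $C_{v^+}$, where $v^+=w_1^{-1}wv\in\Wa_\vt v$.

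Both sides of the asserted formula are invariant under $\Wa$. We may therefore move $\operatorname{Re}\vt$ into the closed fundamental alcove, and then use its stabilizer to arrange that $\operatorname{Im}\alpha_j(\vt)\ge0$ whenever $\operatorname{Re}\alpha_j(\vt)=0$. Now $\Wa_\vt$ is generated by the $r_j$ with $\alpha_j(\vt)=0$ \cite{Hum}. For these $j$, the class $R_j$ is an irreducible curve different from $\overline L_v$, so $\alpha_j(v^+)=\overline L_v\cdot R_j\ge0$. The same holds for $\tilde v^+$. Two points in one closed chamber of a finite reflection group realize the least distance between their orbits. Hence $|v^+-\tilde v^+|=d$, and equation~\eqref{eq:CC} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:exc}
Every smooth rational curve in $X(\vt)$ with self-intersection $-1$ is one of the $\overline L_v$.
\end{proposition}

\begin{proof}
Let $C$ be such a curve. Then $C\cdot D=1$, so $C$ meets exactly one component $D_{i'}$ of $D$, with $i'\in I$. Also there is a unique $v\in\VV$ with $C\cdot R_j=\alpha_j(v)$ for all $j$. If $\alpha_j(v)<0$, then $R_j$ is not an irreducible curve, so $\alpha_j(\vt)\ne0$. Applying $r_j$ then replaces $v$ by $r_jv$. After finitely many such steps we have $v=\ee_i$ for some $i$.

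Since $F=R_k+D_k+2C_k$, the parity of $C\cdot R_k+C\cdot D_k$ is the same for all four $k\in I$. This forces $i'=i$. So $C-C_i$ is orthogonal to all $R_j$ and to all components of $D$. These classes span a space of dimension nine, whose orthogonal complement is spanned by $D$. Hence $C=C_i+nD$, and $C^2=-1$ gives $n=0$. Then $C\cdot\overline L_{\ee_i}<0$, so $C=\overline L_{\ee_i}$.
\end{proof}

To count points in $\EE(\vt)$, we have to subtract the intersection on $D$. It can be computed from the monodromy.

\begin{lemma}\label{lem:boundary}
Let $v,\tilde v\in\Wa\ee_i$ with $L_v\ne L_{\tilde v}$. The intersection multiplicity of $\overline L_v$ and $\overline L_{\tilde v}$ on $D_i$ is the least $m\ge0$ such that $b_{m+1}(\vt-v)\ne b_{m+1}(\vt-\tilde v)$.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{eq:chart}, with $\zeta$ bounded and $\sigma$ small. In equation~\eqref{eq:lin}, pass to the variable $x$ and remove the first derivative. Since $(dz/dx)^2=4(e_2-e_1)\Phi(z)$, Lemma~\ref{lem:chart} gives
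\begin{gather*}
-\frac{d^2f}{dx^2}+U(x;\sigma,\zeta)f=k^2f,\qquad k^2=\frac{4(e_2-e_1)h_i}{\sigma}.
\end{gather*}
Here $U$ is doubly periodic in $x$, and it is holomorphic in $(x,\sigma,\zeta)$ for $x$ near $\ell_1\cup\ell_3$. The two discriminants are $\pm T_1$ and $\pm T_3$. For $\sigma=0$, the potential $U$ differs by a constant from a potential of the form \eqref{eq:ell}, with $a_i^2=(\vt_i-1)^2+4\zeta$ and $a_j=\vt_j$ for $j\ne i$.

Form the series $\sA$ and $\sB$ of equation~\eqref{eq:AB} for $U$, and substitute the above value of $k^2$. We obtain formal power series in $\sigma$, with coefficients holomorphic in $\zeta$:
\begin{gather*}
\sA^{-2}=\frac{\sigma}{4(e_2-e_1)h_i}+O(\sigma^2),\qquad \sA\sB=b_1(\vt-\ee_i)-2\zeta+O(\sigma).
\end{gather*}
The second formula follows from $b_1=-P/2$, because an additive constant in the potential does not affect the leading term of $\sB$. Thus $(\sA^{-2},\sA\sB)$ gives formal coordinates at every point of $D_i\setminus D_*$.

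Near $D_i$ the curve $\overline L_v$ is a holomorphic graph $\zeta=\zeta(\sigma)$, and its coordinate $E$ has a simple pole at $\sigma=0$. On this graph we have two expressions for $T_j$, up to sign. One comes from $U$, and the other comes from $H(\vt-v;E)$ by equation~\eqref{eq:Tline}. Apply equation~\eqref{eq:asy} to both along a generic ray in the $\sigma$-plane. The two resulting series $\rho_j$ agree up to sign and modulo $\pi$. They contain only odd powers of $\sigma^{1/2}$, so they agree up to sign. The sign is the same for $j=1$ and $j=3$, since the leading terms are $2\omega_jk$ and $2\omega_jE^{1/2}$. By equation~\eqref{eq:b}, the curve $\overline L_v$ therefore has the formal equation
\begin{gather*}
\sA\sB=\sum_{m\ge0}b_{m+1}(\vt-v)\,(\sA^{-2})^m.
\end{gather*}
The same holds for $\tilde v$. Intersection multiplicities can be computed in formal coordinates, and the lemma follows.
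\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{thm:count}
Let $t\neq0,1$, $\vt\in\C^I$ and $v,\tilde v\in\VV$ be arbitrary. Put $a=\vt-v$ and $\tilde a=\vt-\tilde v$, and define $d$ by equation~\eqref{eq:d}.

$(i)$ We have $L_v=L_{\tilde v}$ if and only if $d=0$. This is equivalent to $\tilde v\in\Wa v$ and $\tilde a\in Wa$.

$(ii)$ If $d>0$, then the number of points of $L_v\cap L_{\tilde v}$ in $\EE(\vt)$, counted with multiplicity, is
\begin{gather}\label{eq:count}
\left\lfloor\frac{d^2-1}{4}\right\rfloor-\iota,\qquad
\iota=\begin{cases}0&(d^2\equiv2\bmod4),\\ \min\{m\ge0:\ b_{m+1}(a)\ne b_{m+1}(\tilde a)\}&(d^2\equiv0\bmod4).\end{cases}
\end{gather}

$(iii)$ Let $d>0$ and $d^2\equiv0\pmod4$. Then $\iota=0$ if and only if $P\ne\tilde P$. If $P=\tilde P$ and the numbers $u_j^2-\tilde u_j^2$ are not all equal, then $\iota=1$ except for at most one value of $t$. In the remaining case, $\iota=2$ unless $t^2-t+1=0$.
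\end{theorem}

\begin{proof}
By Lemma~\ref{lem:total}, $\overline L_v\cdot\overline L_{\tilde v}$ is negative exactly when $d=0$. This gives the first assertion of $(i)$. If $\tilde v=uv$ with $u\in\Wa_\vt$, then $\tilde a=\bar ua$. Conversely, suppose that $\tilde v\in\Wa v$ and $\tilde a=\bar ua$ with $\bar u\in W$. There is $u\in\Wa$ with linear part $\bar u$ and $uv=\tilde v$, and then $u\vt=\tilde v+\bar ua=\vt$.

If $d^2\equiv2\pmod 4$, then the two closures meet different components of $D$. Otherwise Lemma~\ref{lem:boundary} applies. Subtracting from Lemma~\ref{lem:total} gives $(ii)$.

For $(iii)$ we use Lemma~\ref{lem:kdv}$(ii)$. If the numbers $u_j^2-\tilde u_j^2$ are not all equal, then $\sum_je_j(u_j^2-\tilde u_j^2)/(e_2-e_1)$ is a non-zero polynomial in $t$ of degree at most one. In the remaining case $J\ne\tilde J$, because $\tilde a\notin Wa$. Finally, $g_2=0$ is equivalent to $t^2-t+1=0$.
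\end{proof}

\begin{corollary}\label{cor:count}
Assume that $a_i\notin\Z$ for all $i\in I$ and that $a_0\pm a_1\pm a_t\pm a_\infty\notin2\Z$ for all signs. Let $n\in\Z^I$ be a non-zero vector with even sum. Then the number of pairs $(E,\tilde E)$ for which $H(a;E)$ and $H(a+n;\tilde E)$ have isomorphic monodromy representations is given by equation~\eqref{eq:count} with $d=|n|$ and $\tilde a=a+n$. Here a pair is counted with the intersection multiplicity of the two monodromy curves in the cubic surface.
\end{corollary}

\begin{proof}
Take $v\in\VV$ and put $\vt=a+v$, $\tilde v=v-n$. Then $\vt$ lies on no reflection hyperplane, so $d=|n|$ and $T$ is biholomorphic. Both Heun's equations have irreducible monodromy, with the same local eigenvalues. Such representations are isomorphic exactly when the three traces $\operatorname{tr}M_kM_l$ agree. By equation~\eqref{eq:Tline}, the pairs in question are the points of $L_v\cap L_{\tilde v}$.
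\end{proof}

For resonant exponents, Theorem~\ref{thm:count} still counts points of $\EE(\vt)$. Over a smooth point of the cubic surface, such a point is the same thing as a pair of equations with equal traces. Over a singular point it is a finer datum. In particular, for $d^2=2$ or $4$ the lines are disjoint, and the two families have no common traces at a smooth point. For irreducible monodromy, this extends the disjointness theorem of \cite{CKL}, where $n=2\ee_i$, to complex exponents.

We give two examples. The Lam\'e equations with potentials $2\wp$ and $20\wp$ correspond to $a=(\frac12,\frac12,\frac12,\frac32)$ and $\tilde a=a+(-1,-1,-1,3)$. Here $4$ divides $d^2$ and $d\ge|\tilde a|-|a|=\sqrt{21}-\sqrt3>\sqrt8$. So $d^2=12$ and $\iota=0$. The two lines therefore meet in two points for every $\tau$. A common monodromy of these equations was exhibited in \cite{CKL} for $\tau=e^{\pi\sqrt{-1}/3}$.

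The second example can be checked directly. Let $\vt$ lie on no reflection hyperplane. The lines with labels $(1,1,1,0)$ and $(-1,-1,-1,0)$ are the curves $\mu=0$ and $\mu=\sum_{j\neq\infty}\theta_j/(\lambda-j)$. They meet at the roots of
\begin{gather*}
\theta_0(\lambda-1)(\lambda-t)+\theta_1\lambda(\lambda-t)+\theta_t\lambda(\lambda-1),
\end{gather*}
and $d^2=12$. The degree drops to one when $\theta_0+\theta_1+\theta_t=0$, which is the condition $b_1=\tilde b_1$. It drops to zero when in addition $\theta_1+t\theta_t=0$, which is then the condition $b_2=\tilde b_2$.

\section{Heun's equations with the same Hill discriminant}\label{sec:conv}

We now show that Theorem~\ref{thm:lines} accounts for all transformations of Heun's equation which preserve the traces. In the first part below, no form at all is prescribed for the relation between the accessory parameters.

\begin{theorem}\label{thm:converse}
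Let $a,\tilde a\in\C^I$.

$(i)$ The set $Z$ of equation~\eqref{eq:Z} is non-discrete if and only if $\tilde\tau=\tau$ and $\tilde a\in Wa$. In that case the diagonal is the only curve in $Z$.

$(ii)$ Fix $\tau$ and let $c\in\C$. Then $\Delta_1(a;E)=\Delta_1(\tilde a;E+c)$ holds for all $E$ if and only if $c=0$ and $\tilde a\in Wa$.
\end{theorem}

\begin{proof}
The ``if'' parts are equation~\eqref{eq:inv}, and the rest of $(i)$ is Proposition~\ref{prop:curve}. For $(ii)$, write $T_j=T_j(a;E)$ and $\tilde T_j=T_j(\tilde a;E+c)$, and assume that $T_1=\tilde T_1$. Then the potentials $V_a$ and $V_{\tilde a}-c$ have the same series $\rho_1$. By Lemma~\ref{lem:kdv}$(i)$ it is enough to prove that they have the same series $\rho_3$. We shall recover it from the critical values of $T_1$.

Complete the square in equation~\eqref{eq:cubic} with respect to $T_2$. The entire function $\Theta=2T_2+T_1T_3-A_2$ satisfies
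\begin{gather}\label{eq:square}
\Big(\frac{\Theta}{T_3}\Big)^2=T_1^2-4+\Psi,\qquad \Psi=\frac{4A_3-2A_2T_1}{T_3}+\frac{A_2^2-4(T_1^2-A_1T_1+A_4)}{T_3^2}.
\end{gather}
Let $n$ be a large positive integer and put $\varepsilon_n=e^{-\pi n\operatorname{Im}\tau}$. On the disc $|k-\pi n|\le2$, equation~\eqref{eq:asy} gives
\begin{gather*}
T_1^2-4=-4\sin^2k+O(1/n),\qquad |T_3|\asymp\varepsilon_n^{-1},\qquad \tilde T_3/T_3=1+O(1/n).
\end{gather*}
So in the disc $|k-\pi n|<1$ the function $T_1^2-4$ has exactly one critical point $k_n=\pi n+o(1)$, and its second derivative there tends to $-8$. Let $G_n$ be the critical value. Both $k_n$ and $G_n$ are common to the two equations.

By Rouch\'e's theorem, $T_1^2-4+\Psi$ has exactly two zeros in the smaller disc. It is the square of a holomorphic function, so they form one double zero $k_n'=\pi n+o(1)$. The function $\Psi$ and its derivative are $O(\varepsilon_n)$ there. The vanishing of the derivative at $k_n'$ therefore gives $k_n'-k_n=O(\varepsilon_n)$, and the vanishing of the value gives $G_n=-\Psi(k_n)+O(\varepsilon_n^2)$. In particular $T_1(k_n)=s+O(\varepsilon_n)$, where $s=-2(-1)^n$. Hence
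\begin{gather}\label{eq:gap1}
G_n=-\frac{4A_3-2sA_2}{T_3(k_n)}+O(\varepsilon_n^2).
\end{gather}
If $A_2=A_3=0$, then $\Psi=O(\varepsilon_n^2)$, and the same argument gives
\begin{gather}\label{eq:gap2}
G_n=\frac{4(4-sA_1+A_4)}{T_3(k_n)^2}+O(\varepsilon_n^4).
\end{gather}
These formulas also hold with $\tilde A_j$ and $\tilde T_3$.

Suppose that one of $A_2,A_3,\tilde A_2,\tilde A_3$ is non-zero. Then, for one parity of $n$, one of the two numerators in equation~\eqref{eq:gap1} is non-zero. Since $\tilde T_3/T_3\to1$, the two numerators are equal, and so
\begin{gather}\label{eq:ratio}
\tilde T_3(k_n)/T_3(k_n)=1+O(\varepsilon_n)
\end{gather}
for that parity. Suppose next that these four coefficients vanish, but $(A_1,A_4)$ or $(\tilde A_1,\tilde A_4)$ differs from $(0,-4)$. Then equation~\eqref{eq:gap2} leads to equation~\eqref{eq:ratio} in the same way. As $\varepsilon_n$ is exponentially small, equations~\eqref{eq:ratio} and \eqref{eq:asy} imply $\rho_3=\tilde\rho_3$ in both cases.

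In the remaining case both cubic surfaces have the coefficients $(0,0,0,-4)$. Equation~\eqref{eq:square} becomes $\Theta^2=(T_1^2-4)(T_3^2-4)$, and likewise for $\tilde\Theta$. The meromorphic function $Q=\Theta\tilde\Theta/(T_1^2-4)$ satisfies
\begin{gather*}
Q^2=(T_3^2-4)(\tilde T_3^2-4).
\end{gather*}
So $Q$ is an entire function of $E$, of order at most $1/2$. In a narrow sector around the positive real axis we have $T_3\to\infty$ and $\tilde T_3/T_3\to1$. After changing the sign of $Q$ if necessary, we also have $Q/(T_3\tilde T_3)\to1$ there. Hence
\begin{gather*}
T_3\tilde T_3-Q=\frac{4T_3^2+4\tilde T_3^2-16}{T_3\tilde T_3+Q}\longrightarrow4
\end{gather*}
in this sector. The complementary sector has opening less than $2\pi$. By the Phragm\'en--Lindel\"of principle the entire function on the left is bounded, and so it equals $4$. Now $(T_3\tilde T_3-4)^2=Q^2$ reduces to $(T_3-\tilde T_3)^2=0$. Thus $\rho_3=\tilde\rho_3$ in this case too.
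\end{proof}

The modulus has to be fixed in $(ii)$. If $a_\infty=a_t$ and $a_0=a_1$, then $V_a$ has the period $\omega_3$, and up to a constant it is also a potential of the form \eqref{eq:ell} for the modulus $\tau/2$.

\appendix
\section{}

We prove Lemma~\ref{lem:kdv}. In this appendix $\wp$ and its derivatives $\wp'$, $\wp''$ are evaluated at $2x$. We write $f\equiv g$ if $f$ and $g$ have the same integrals over $\ell_1$ and over $\ell_3$. The integral of $A+B\wp$ over $\ell_j$ is $2\omega_jA-2\eta_jB$, so $A+B\wp\equiv0$ only if $A=B=0$. From the formulas for $\wp''$ and $(\wp^2)''$ we obtain
\begin{gather*}
\wp^2\equiv\frac{g_2}{12},\qquad \wp^3\equiv\frac{3g_2}{20}\wp+\frac{g_3}{10},\qquad \wp'^2\equiv-\frac{2g_2}{5}\wp-\frac{3g_3}{5}.
\end{gather*}
In particular $\wp'^2\not\equiv0$, because $g_2$ and $g_3$ do not both vanish.

For $\{j,k,l\}=\{1,2,3\}$ put $\varphi_j=\sqrt{\wp-e_k}\sqrt{\wp-e_l}$, where each root behaves like $1/(2x)$ at $x=0$. The function $\varphi_j$ is even, it is invariant under $x\mapsto x+\omega_j$, and it changes sign under the other two half-period shifts. The duplication formula and a comparison of principal parts give
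\begin{gather*}
V_a=P\wp+u_1\varphi_1+u_2\varphi_2+u_3\varphi_3.
\end{gather*}
We also have
\begin{gather*}
\varphi_j^2=\wp^2+e_j\wp+e_j^2-\frac{g_2}{4},\qquad \varphi_1\varphi_2\varphi_3=\frac{\wp'^2}{4},\qquad \Big(\frac{d\varphi_j}{dx}\Big)^2=4(4\wp^3-3e_j^2\wp-e_j^3).
\end{gather*}
An even elliptic function with poles only at half-periods has no residues, so its integrals are invariant under half-period shifts. We may therefore drop the terms which change sign under such a shift. This gives
\begin{gather*}
V_a\equiv P\wp,\qquad V_a^2\equiv\frac{g_2}{12}P^2+\sum_ju_j^2\Big(e_j\wp+e_j^2-\frac{g_2}{6}\Big),\\
\Big(\frac{dV_a}{dx}\Big)^2+2V_a^3\equiv4P^2\wp'^2+2P^3\wp^3+\sum_ju_j^2\bigg\{\Big(\frac{d\varphi_j}{dx}\Big)^2+6P\wp\varphi_j^2\bigg\}+3u_1u_2u_3\wp'^2.
\end{gather*}
Using $\sum_je_j=0$, $\sum_je_j^2=g_2/2$ and $\sum_je_j^3=3g_3/4$, we find
\begin{gather*}
\sum_j\Big(\frac{d\varphi_j}{dx}\Big)^2=48\wp^3-6g_2\wp-3g_3\equiv-3\wp'^2,\qquad 6\wp\sum_j\varphi_j^2=3\wp\wp''\equiv-3\wp'^2.
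\end{gather*}
Put $\delta_j=u_j^2-\tilde u_j^2$. If $P=\tilde P$ and $\delta_1=\delta_2=\delta_3$, then $V_a^2\equiv V_{\tilde a}^2$, and the difference of the third densities is equivalent to
\begin{gather}\label{eq:diff}
3\big\{u_1u_2u_3-\tilde u_1\tilde u_2\tilde u_3-(P+1)\delta_1\big\}\wp'^2=3(J-\tilde J)\wp'^2.
\end{gather}

Now assume the hypothesis of $(i)$. By equation~\eqref{eq:rho}, the three densities of $V_a$ and $V_{\tilde a}-c$ are equivalent. The first gives $c=0$ and $P=\tilde P$. The second gives
\begin{gather*}
\sum_j\delta_je_j=0,\qquad \sum_j\delta_j\Big(e_j^2-\frac{g_2}{6}\Big)=0.
\end{gather*}
These two linear conditions are independent, because the $e_j$ are distinct, and they are satisfied by $(1,1,1)$. So the $\delta_j$ are equal. The third density and equation~\eqref{eq:diff} give $J=\tilde J$. All invariants of $W$ agree, and hence $\tilde a\in Wa$.

For $(ii)$, write $V_a^2\equiv A'+B'\wp$ and $(dV_a/dx)^2+2V_a^3\equiv A''+B''\wp$. Then
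\begin{gather*}
\sA=k-\frac{A'}{8k^3}+O(k^{-5}),\qquad \sB=-\frac{P}{2k}-\frac{B'}{8k^3}-\frac{B''}{32k^5}+O(k^{-7}).
\end{gather*}
Eliminating $k$, we obtain $b_1=-P/2$, $b_2=-B'/8$ and $b_3=PA'/16-B''/32$. The assertions follow from the formula for $V_a^2$ and from equation~\eqref{eq:diff}.

\end{document}
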